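\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\D{\mathcal{D}}
\newcommand\rr{\underline{r}}
\newcommand\supp{\mathrm{supp}}
\newcommand\ldim{\underline{\dim}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Dimension of dynamical and random coverings]{A dimension formula for dynamical and random coverings, and the optimal speed of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hausdorff dimension of the set of points approximated at a given rate by a typical orbit of a super-polynomially mixing system of $\R^d$, for any invariant measure and over the whole range of rates. It is given by a variational formula which also holds for independent centres. The two dimensions therefore agree, as conjectured by Persson. If the system mixes at speed $n^{-\beta}$, the formula holds as soon as its value exceeds $d/\beta$, and this threshold is sharp. On the linear part of the spectrum, we show that the speed $1/n$ is enough for every measure, which extends both main theorems of a recent article of Daviaud.
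\end{abstract}
\maketitle

\section{Introduction}

Let $(T,\mu)$ be an ergodic system of $\R^d$ and let $\rr=(r_n)_{n\geq1}$ be a non-increasing sequence tending to $0$. A basic problem of dynamical Diophantine approximation is to find, for $\mu$-typical $x$, the Hausdorff dimension of
$$E(x,\rr)=\left\{y:\ \|y-T^n(x)\|_\infty\leq r_n\text{ for infinitely many }n\right\}.$$
When $r_n=n^{-\delta}$ we write $E(x,\delta)$. A natural covering shows that this dimension is at most $s_{\rr}=\inf\{s:\sum_n r_n^s<+\infty\}$.

The problem was solved for Gibbs measures of the doubling map by Fan, Schmeling and Troubetzkoy \cite{FST}, and for expanding Markov maps by Liao and Seuret \cite{LS}. Their answer has a \emph{linear part}, equal to $1/\delta$ for $\delta\geq1/\dim\mu$, and a \emph{multifractal part} for smaller $\delta$. Absolutely continuous and Ahlfors regular measures were treated in \cite{PR,HL}. For general measures, Persson \cite{P} obtained a lower bound, and conjectured that the dimension should be the same as when the orbit is replaced by independent points of law $\mu$ (see also the introduction of \cite{D1}).

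The closest result to ours is due to Daviaud \cite{D1}, who proved this conjecture on the linear part. He showed that, for almost every $x$,
\begin{itemize}
\item $\dim_HE(x,\rr)=s_{\rr}$ if the speed of mixing is summable, $\mu$ is exact-dimensional and $s_{\rr}\leq\dim\mu$,
\item $\dim_HE(x,\delta)=1/\delta$ if the speed of mixing is super-polynomial and $\delta\geq1/\overline{\dim}_H\mu$.
\end{itemize}
For smaller $\delta$ he gave bounds, which match under multifractal assumptions on $\mu$. In \cite{D2} he showed that the first statement can fail for a speed $n^{-\beta}$ with $\beta<1$.

Beyond the linear part, even the random problem has only been solved for special measures. Ekstr\"om and Persson \cite{EP} conjectured that its dimension is $\overline F_\mu(1/\delta)$, where $\overline F_\mu$ is the increasing $1$-Lipschitz hull of $h\mapsto\dim_H\{y:\ldim(\mu,y)\leq h\}$. This was confirmed on the linear part by J\"arvenp\"a\"a, J\"arvenp\"a\"a, Myllyoja and Stenflo \cite{JJMS}. J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS} then disproved it in general. They showed that the dimension lies between $\overline F_\mu(1/\delta)$ and its analogue for the packing dimension, and that both bounds can be attained. To our knowledge, no formula valid for all measures was available.

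In this article we give such a formula, and we prove it for orbits as well as for independent points. Let $S(\mu,\rr)$ be the supremum of the exponents $s$ for which there is a non-zero finite measure $\nu$ such that, for $\nu$-almost every $y$ and infinitely many $n$,
\begin{equation}\label{star}
\nu(B(y,\rho))\leq n\,\mu(B(y,r_n))\,\rho^s\quad\text{for every }0<\rho\leq r_n.
\end{equation}
This is a Frostman condition whose constant is the expected number of visits to $B(y,r_n)$ up to time $n$. Write $S(\mu,\delta)$ when $r_n=n^{-\delta}$. We prove that, for every super-polynomially mixing system and \emph{every} $\delta>0$,
\begin{equation}\label{intro}
\dim_HE(x,\delta)=S(\mu,\delta)=\dim_H\limsup_{n\to+\infty}B(X_n,n^{-\delta})\quad\text{almost surely},
\end{equation}
where the $X_n$ are independent of law $\mu$. Nothing is assumed on $\mu$, and general radii are treated as well.

One may hope that a summable speed of mixing is enough for \eqref{intro}. We show that this is true on the linear part, where even the speed $1/n$ suffices, and false beyond it. More precisely, for the speed $n^{-\beta}$ with $\beta>1$, the formula holds whenever $S>d/\beta$, and it can fail when $S\leq d/\beta$.

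\section{Preliminaries and mixing assumptions}

We first fix some notation. Balls $B(y,r)$ are closed and refer to $\|\cdot\|_\infty$. A \emph{box} is a product of intervals. We denote by $\D_i$ the family of half-open dyadic cubes of side $2^{-i}$, $i\geq0$, and by $D_i(y)$ the one containing $y$. The indicator function of $A$ is $\chi_A$. All measures are Borel, and $\mathcal M(\R^d)$ is the set of probability measures. A \emph{sequence of radii} is a non-increasing sequence of positive numbers tending to $0$, and $\lambda\rr=(\lambda r_n)_n$. It is classical that $s_{\rr}=\limsup_n\frac{\log n}{-\log r_n}$. The letter $C$ denotes constants which may change from line to line.

\subsection{Tools from measure theory}
We set
$$\ldim(\mu,y)=\liminf_{r\to0}\frac{\log\mu(B(y,r))}{\log r}\quad\text{and}\quad\overline{\dim}_H\mu=\esssup_{y\sim\mu}\ldim(\mu,y).$$
If this $\liminf$ is almost everywhere a limit with a constant value, $\mu$ is \emph{exact-dimensional} and the value is denoted $\dim\mu$. The dyadic $s$-energy of a measure $\sigma$ is
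$$I_s(\sigma)=\sum_{i\geq0}2^{is}\sum_{Q\in\D_i}\sigma(Q)^2.$$
The next lemma is a standard weak doubling property (compare with \cite{BS}).

\begin{lemma}\label{doubling}
Let $\nu$ be a finite measure and $K\geq1$. For $\nu$-almost every $y$, one has $\nu(B(y,K2^{-i}))\leq i^2\nu(D_i(y))$ for all large $i$.
\end{lemma}
\begin{proof}
For $Q\in\D_i$, let $Q^*$ be the concentric ball of radius $(K+1)2^{-i}$. These balls have bounded overlap. Hence the cubes with $\nu(Q)<i^{-2}\nu(Q^*)$ have total mass at most $Ci^{-2}$, and the Borel--Cantelli lemma applies.
\end{proof}

We will use three classical theorems.
\begin{itemize}
\item \emph{Frostman's lemma} \cite[Theorem 8.8]{M}. A Borel set of Hausdorff dimension larger than $t$ carries a probability measure $\sigma$ with $\sigma(B(y,\rho))\leq C\rho^t$ for all $y,\rho$.
\item \emph{The Jankov--von Neumann theorem} \cite[Theorems 18.1 and 21.10]{K}. If $\Omega$ and $\Omega'$ are Polish spaces and $\mathcal R\subset\Omega\times\Omega'$ is Borel, then the projection of $\mathcal R$ on $\Omega$ is universally measurable, and there is a universally measurable map on it whose graph lies in $\mathcal R$.
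\item \emph{The maximal ergodic inequality} \cite[\S1.6]{Kr}. If $P$ is a positive contraction of $L^1(\mu)$ and of $L^\infty(\mu)$, then $\|\sup_N\frac1N\sum_{m=1}^NP^mG\|_2\leq2\|G\|_2$ for every $G\geq0$.
\end{itemize}

\subsection{Mixing}
An \emph{ergodic system} is a pair $(T,\mu)$, where $T:\R^d\to\R^d$ is measurable and $\mu\in\mathcal M(\R^d)$ is invariant and ergodic. The first notion below is the one used in \cite{D1}.

\begin{definition}\label{mix}
Let $\phi:\mathbb N\to\R_+$ be non-increasing. The system $(T,\mu)$ is \emph{$\phi$-mixing} if there is $\gamma\geq1$ such that, for every ball $A$ centred in $\supp(\mu)$, every Borel set $B$ and every $n\geq1$,
\begin{equation}\label{eqmix}
\mu(A\cap T^{-n}B)\leq\gamma\mu(A)\mu(B)+\phi(n)\mu(B).
\end{equation}
It is \emph{$\phi$-mixing for Lipschitz observables} if, for all bounded Lipschitz functions $f,g$,
$$\Big|\int f\cdot g\circ T^n\,d\mu-\int f\,d\mu\int g\,d\mu\Big|\leq\phi(n)\|f\|_{\rm Lip}\|g\|_{\rm Lip},$$
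where $\|f\|_{\rm Lip}=\|f\|_\infty+\mathrm{Lip}(f)$. The speed $\phi$ is \emph{super-polynomial} if $\phi(n)=O(n^{-\beta})$ for every $\beta$.
\end{definition}

A summable speed, called $\Sigma$-mixing in \cite{D1}, satisfies $\phi(n)=O(1/n)$ because $\phi$ is monotone.

\section{Statement of the results}

\subsection{General theorems}

\begin{definition}
Let $\mu\in\mathcal M(\R^d)$ and let $\rr$ be a sequence of radii. We denote by $S(\mu,\rr)$ the supremum of the $s>0$ for which there is a non-zero finite measure $\nu$ such that, for $\nu$-almost every $y$, \eqref{star} holds for infinitely many $n$ (with $\sup\emptyset=0$). We say that $\rr$ is \emph{$\mu$-stable} if $\lambda\mapsto S(\mu,\lambda\rr)$ is continuous at $\lambda=1$.
\end{definition}

Stability is a mild condition, and the sequences $(n^{-\delta})_n$ always satisfy it.

\begin{proposition}\label{stable}
The map $\lambda\mapsto S(\mu,\lambda\rr)$ is non-decreasing and bounded by $s_{\rr}$. In particular $\lambda\rr$ is $\mu$-stable for all but countably many $\lambda>0$. If $\limsup_nr_{2n}/r_n<1$, this map is constant.
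\end{proposition}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $\mu\in\mathcal M(\R^d)$ and let $\rr$ be a $\mu$-stable sequence of radii. If $(X_n)$ are independent of law $\mu$, then almost surely
$$\dim_H\limsup_{n\to+\infty}B(X_n,r_n)=S(\mu,\rr).$$
If $(T,\mu)$ is an ergodic system, then
$$\dim_HE(x,\rr)=S(\mu,\rr)\quad\text{for $\mu$-almost every }x$$
in each of the following cases:
\begin{enumerate}
\item $(T,\mu)$ is super-polynomially mixing,
\item $(T,\mu)$ is $\phi$-mixing with $\phi(n)=O(n^{-\beta})$, $\beta>1$, and $S(\mu,\rr)>d/\beta$,
\item $(T,\mu)$ is super-polynomially mixing for Lipschitz observables, and $r_n=O(n^{-c})$ for some $c>0$.
\end{enumerate}
\end{theorem}

This gives \eqref{intro}. In cases (1) and (3), it also shows that the bounds of \cite{JMS} hold for orbits. On the linear part, much slower mixing is enough.

\begin{theorem}\label{linear}
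Let $(T,\mu)$ be a $\phi$-mixing ergodic system with $\phi(n)=O(n^{-\beta})$, $0<\beta\leq1$. Let $\rr$ be any sequence of radii and put
$$\kappa(y)=\limsup_{n\to+\infty}\frac{\log n}{-\log\mu(B(y,r_n))}.$$
Then, for $\mu$-almost every $x$,
$$\dim_HE(x,\rr)\geq\esssup_{y\sim\mu}\Big(\ldim(\mu,y)\cdot\min\{1,\beta\kappa(y)\}\Big).$$
\end{theorem}

At points where $\ldim(\mu,y)>0$, one has $\kappa(y)=1/(\delta\,\ldim(\mu,y))$ if $r_n=n^{-\delta}$. If $\mu$ is exact-dimensional with $\dim\mu>0$, then $\kappa=s_{\rr}/\dim\mu$ almost everywhere. Together with the upper bound $s_{\rr}$, this yields both theorems of \cite{D1} under one weaker assumption.

\begin{corollary}
Let $(T,\mu)$ be a $\phi$-mixing ergodic system with $\phi(n)=O(1/n)$, for instance with $\phi$ summable.
\begin{enumerate}
\item If $0<1/\delta\leq\overline{\dim}_H\mu$, then $\dim_HE(x,\delta)=1/\delta$ for almost every $x$.
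\item If $\mu$ is exact-dimensional and $s_{\rr}\leq\dim\mu$, then $\dim_HE(x,\rr)=s_{\rr}$ for almost every $x$.
\end{enumerate}
\end{corollary}

Our last theorem shows that neither the threshold $d/\beta$ nor the stability assumption can be removed from Theorem \ref{main}. The examples satisfy a stronger form of \eqref{eqmix}:
\begin{equation}\label{twosided}
|\mu(A\cap T^{-n}B)-\mu(A)\mu(B)|\leq\phi(n)\mu(B)\quad\text{for all boxes $A$ and Borel sets $B$}.
\end{equation}

\begin{theorem}\label{sharp}
Let $d\geq1$ and $\beta>1$.
\begin{enumerate}
\item For all $\delta>\beta/d$ and $\varepsilon>0$, there is an ergodic system of $\R^d$ satisfying \eqref{twosided} with $\phi(n)=O(n^{-\beta})$, such that $S(\mu,\delta)>1/\delta-\varepsilon$ and $\dim_HE(x,\delta)<S(\mu,\delta)$ for almost every $x$.
\item There are an ergodic system of $\R^d$ satisfying \eqref{twosided} with $\phi(n)=O(n^{-\beta})$ and a $\mu$-stable sequence $\rr$, such that $S(\mu,\rr)=d/\beta$ and $\dim_HE(x,\rr)=0$ for almost every $x$.
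\item There are an ergodic system of $\R^3$ satisfying \eqref{twosided} with $\phi(n)=O(2^{-n})$ and a sequence of radii $\rr$, such that $\dim_HE(x,\rr)=0$ for almost every $x$, while $\dim_H\limsup_nB(X_n,r_n)\geq1$ almost surely for independent $X_n$ of law $\mu$.
\end{enumerate}
\end{theorem}

\subsection{Application to Bedford--McMullen carpets}
Let $1<m<m'$ be integers and let $T(x_1,x_2)=(mx_1,m'x_2)$ on $\mathbb T^2$. Let $\mu$ be a self-affine measure on an $(m,m')$-carpet, that is, the law of a point whose pairs of digits in bases $m$ and $m'$ are independent and identically distributed. In \cite{D1}, the range $\delta<1/\dim\mu$ is handled under a conjectural regularity property of $\mu$. The following statement is unconditional.

\begin{corollary}
For every $\delta>0$ and almost every $x$, $\dim_HE(x,\delta)$ equals the almost sure dimension of $\limsup_nB(X_n,n^{-\delta})$, where the $X_n$ are independent of law $\mu$.
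\end{corollary}
\begin{proof}
A Lipschitz function $f$ oscillates by $O(m^{-k}\mathrm{Lip}(f))$ once the first $k$ pairs of digits are fixed, and $T^k(x)$ is independent of these digits. So the system is exponentially mixing for Lipschitz observables. Embed $\mathbb T^2$ in $\R^4$ by a bi-Lipschitz map and apply Theorem \ref{main}(3). The embedding changes radii by bounded factors, which has no effect by Proposition \ref{stable}.
\end{proof}

\section{A criterion for lower bounds}

In this section $X_n=X_0\circ\tau^n$, where $X_0$ takes values in $\R^d$ and $\tau$ is an ergodic measure-preserving map of a probability space $(\Omega,\PP)$. This covers both orbits and independent sequences.

The proof below tests the limsup set against fractal percolation. This method goes back to Hawkes \cite{H} and Lyons \cite{L}, and was applied to limsup sets in \cite{KPX}. Energy criteria of a similar kind appear in \cite{EP,P}, and hitting probabilities are the main tool of \cite{JMS}. The feature we need here is that a \emph{bounded} mean energy suffices, the rest being supplied by ergodicity.

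\begin{proposition}\label{criterion}
Let $\rr$ be a sequence of radii, $s>0$, and $\nu$ a non-zero finite measure. Assume that there are measurable functions $f_N:\Omega\times\R^d\to[0,+\infty)$, $N\geq1$, such that
\begin{itemize}
\item[(a)] $\E f_N(\cdot,y)=1$ for $\nu$-almost every $y$,
\item[(b)] $f_N(\omega,y)=0$ unless $\|y-X_n(\omega)\|_\infty<r_n$ for some $n\geq N$,
\item[(c)] $\sup_N\E\,I_s(f_N(\omega,\cdot)\nu)<+\infty$.
\end{itemize}
Then $\dim_H\limsup_nB(X_n,r_n)\geq s$ almost surely.
\end{proposition}

\begin{proof}
Independently of $\omega$ and of each other, mark each dyadic cube of generation $i\geq1$ with probability $2^{-s}$, and mark all cubes of generation $0$. Call $\xi$ the resulting configuration. A cube is \emph{retained} if it is marked together with all its ancestors. For a finite measure $\sigma$ carried by a dyadic cube, set
$$M_i[\sigma]=2^{is}\sum_{R\in\D_i\text{ retained}}\sigma(R),\qquad M[\sigma]=\liminf_{i\to+\infty}M_i[\sigma].$$
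The sequence $(M_i[\sigma])_i$ is a non-negative martingale with mean $\sigma(\R^d)$. Two cubes of $\D_i$ whose last common ancestor has generation $l$ are both retained with probability $2^{ls-2is}$. Hence $\E_\xi M_i[\sigma]^2\leq I_s(\sigma)$.

By (a), (c) and Jensen's inequality, $I_s(\nu)<+\infty$. Call a cube $Q$ \emph{alive} if $M[\nu|_Q]>0$. Alive cubes are retained, and with positive probability there is at least one. We claim that, for almost every $(\omega,\xi)$, every alive cube $Q$ has the following property:
\begin{equation}\label{HQ}
\text{for infinitely many $n$, the ball $B(X_n,r_n)$ contains an alive subcube of $Q$.}
\end{equation}

Fix $Q$. For fixed $\xi$, if \eqref{HQ} holds for $\omega$ then it holds for $\tau\omega$, since $\rr$ is non-increasing. By ergodicity, it has probability $0$ or $1$. Let $\mathcal Z$ be the set of $\xi$ for which this probability is $0$. We must show that $M[\nu|_Q]=0$ almost surely on $\mathcal Z$.

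Put $\sigma_N=f_N(\omega,\cdot)\nu|_Q$. By (c), the variables $M_i[\sigma_N]$ are bounded in $L^2(\omega,\xi)$, uniformly in $i$ and $N$. By (a), their average in $\omega$ is $M_i[\nu|_Q]$. Letting $i\to+\infty$ gives
\begin{equation}\label{mean}
\E\big(\chi_{\mathcal Z}M[\sigma_N]\big)=\E\big(\chi_{\mathcal Z}M[\nu|_Q]\big).
\end{equation}
Now fix $\omega$ with $I_s(\sigma_N)<+\infty$. Enumerate as $R_1,R_2,\dots$ the dyadic subcubes of $Q$ contained in some $B(X_n,r_n)$ with $n\geq N$. By (b), $\sigma_N$ is carried by their union. So the measures $\sigma_{N,m}=\min\{f_N,m\}\,\nu|_{R_1\cup\dots\cup R_m}$ increase to $\sigma_N$, and $\E_\xi|M[\sigma_N]-M[\sigma_{N,m}]|\to0$. Moreover $M[\sigma_{N,m}]\leq m\sum_{l\leq m}M[\nu|_{R_l}]$. Thus $M[\sigma_N]=0$ almost surely when no $R_l$ is alive.

It follows that, for almost every $(\omega,\xi)\in\Omega\times\mathcal Z$, one has $M[\sigma_N]=0$ for all large $N$. As these variables are bounded in $L^2$, the left side of \eqref{mean} tends to $0$. The claim follows.

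Let $\Gamma$ be the set of points which, for every $i$, lie in the closure of a retained cube of $\D_i$. If there is an alive cube, \eqref{HQ} provides alive cubes $Q_1\supset Q_2\supset\cdots$ and integers $n_1<n_2<\cdots$ with $Q_l\subset B(X_{n_l},r_{n_l})$. The common point of the sets $\overline{Q_l}$ belongs to $\Gamma\cap\limsup_nB(X_n,r_n)$. So, for almost every $\omega$, the limsup set meets $\Gamma$ with positive probability in $\xi$. But $\Gamma$ meets a ball of radius $\rho\leq1$ with probability at most $C\rho^s$. It therefore almost surely misses any given set of zero $s$-dimensional Hausdorff measure.
\end{proof}

\section{Proof of Theorem \ref{linear}}

The difficulty is that the scales at which $\mu$ is large depend on the point, whereas \eqref{eqmix} only controls one ball at a time. We combine the scales by the dual form of the maximal ergodic inequality.

Replacing $\beta$ by $\beta'<\beta$ and letting $\beta'\to\beta$, we may assume $\beta<1$. It is enough to prove that $\dim_HE(x,\rr)\geq a\vartheta$ almost everywhere whenever $a>0$, $0<\vartheta<1$ and the set
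$$Y_0=\{y\in\supp(\mu):\ \ldim(\mu,y)>a,\ \beta\kappa(y)>\vartheta\}$$
has positive measure. For a finite set $I$ of integers, write $A_Ig=\frac1{\#I}\sum_{n\in I}g\circ T^n$.

\subsection{Good cubes}
For $D\in\D_j$ let $N_D=\#\{n:r_n\geq2^{-j}\}$, and call $D$ \emph{good} if $N_D^\beta\,\mu(D)^\vartheta\geq1$.

Almost every $y\in Y_0$ lies in infinitely many good cubes. Indeed, there are $\vartheta'>\vartheta$ and infinitely many $n$ with $n^\beta\mu(B(y,r_n))^{\vartheta'}\geq1$. For such an $n$, let $2^{-j}\leq r_n<2^{1-j}$ and $D=D_j(y)$. Then $N_D\geq n$. For $n$ large, Lemma \ref{doubling} and the bound $\mu(B(y,r_n))\leq r_n^a$ give
$$N_D^\beta\,\mu(D)^\vartheta\geq j^{-2}\mu(B(y,r_n))^{\vartheta-\vartheta'}\geq1.$$

Using Lemma \ref{doubling} again, choose $Y\subset Y_0$ of positive measure such that every $y\in Y$ lies in infinitely many good cubes and satisfies, for all $i\geq0$,
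\begin{equation}\label{Y}
\mu(D_i(y))\leq C2^{-ia}\quad\text{and}\quad\mu(B(y,2^{-i}))\leq C\mu(D_i(y))^\vartheta.
\end{equation}
Let $Q\in\D_i$ contain a point $y\in Y$. Applying \eqref{eqmix} to $B(y,2^{-i})\supset Q$ gives $\mu(Q\cap T^{-m}Q)\leq C\mu(Q)(\mu(Q)^\vartheta+m^{-\beta})$ for $m\geq1$. Hence, for every set $I$ of $L$ consecutive integers,
\begin{equation}\label{second}
\|A_I\chi_Q\|_2^2\leq C\mu(Q)\big(\mu(Q)^\vartheta+L^{-\beta}\big).
\end{equation}

\subsection{The energy estimate}
Let $\nu=\mu|_Y$ and fix $J\geq1$. Among the good cubes of generation at least $J$ that meet $Y$, let $\mathcal G$ be the family of the maximal ones. They are disjoint and cover $Y$. Let $I_D$ be the set of integers in $(N_D/2,N_D]$, and put
$$f(x,y)=\sum_{D\in\mathcal G}\chi_D(y)\frac{A_{I_D}\chi_D(x)}{\mu(D)},\qquad\sigma_x=f(x,\cdot)\nu.$$
Condition (a) of Proposition \ref{criterion} holds. So does (b) for any given $N$, if $J$ is large. We will prove that, with $C$ independent of $J$,
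\begin{equation}\label{key}
\int\sigma_x(Q)^2\,d\mu(x)\leq C\mu(Q)^{1+\vartheta}\quad\text{for every dyadic cube $Q$ meeting $Y$.}
\end{equation}
By \eqref{Y}, this gives $\int I_s(\sigma_x)\,d\mu(x)\leq C\sum_i2^{i(s-a\vartheta)}$. So (c) holds for all $s<a\vartheta$, and the theorem follows.

Suppose first that $Q\subset D$ for some $D\in\mathcal G$. Since $D$ is good, \eqref{second} bounds the left side of \eqref{key} by $C\mu(Q)^2\mu(D)^{\vartheta-1}\leq C\mu(Q)^{1+\vartheta}$.

Otherwise, the cubes of $\mathcal G$ meeting $Q$ are contained in $Q$. Call their family $\mathcal G_Q$, so that $\sigma_x(Q)\leq\sum_{D\in\mathcal G_Q}A_{I_D}\chi_D(x)$. Let $L=\min_{D\in\mathcal G_Q}\#I_D$. As the cubes are good, $L^{-\beta}\leq2\mu(Q)^\vartheta$. Put $I=\{0,\dots,L-1\}$ and $g_D=A_I\chi_D$. Every $n\in I_D$ is at least $L$, and therefore
$$A_{I_D}\chi_D\leq\frac2{N_D}\sum_{m=1}^{N_D}g_D\circ T^m.$$
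Let $P$ be the adjoint of $g\mapsto g\circ T$. It is a positive contraction of $L^1(\mu)$ and $L^\infty(\mu)$. For $G\geq0$ in $L^2(\mu)$, write $G^*=\sup_N\frac1N\sum_{m=1}^NP^mG$. Since $\sum_{D\in\mathcal G_Q}g_D\leq A_I\chi_Q$, we get
$$\int G(x)\sigma_x(Q)\,d\mu(x)\leq2\int G^*\sum_{D\in\mathcal G_Q}g_D\,d\mu\leq4\|G\|_2\|A_I\chi_Q\|_2.$$
By duality and \eqref{second}, we obtain \eqref{key}.\qed

\section{Proof of Theorem \ref{main}}

Fix $1<\lambda<2$. For $k\geq1$, put
$$\varrho_k=\lambda^{-k},\qquad N_k=\#\{n:r_n>\varrho_{k+1}\},$$
and let $\ell_k=2^{-i_k}$ be the largest power of $2$ not exceeding $(\lambda-1)\varrho_{k+1}/4$. Then $\ell_k$ is comparable to $\varrho_k$, $i_k$ is comparable to $k$, and
\begin{equation}\label{slack}
\varrho_k+3\ell_k<\lambda\varrho_k<\lambda^2r_n\quad\text{for all }n\leq N_k.
\end{equation}
Constants may depend on $\lambda$.

\subsection{The upper bound}
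No independence is needed here. The measure $\nu$ is obtained by averaging Frostman measures carried by the limsup set. The Jankov--von Neumann theorem was used in a related way by Anttila and Myllyoja \cite{AM}, for the Dvoretzky covering problem.

\begin{proposition}\label{upper}
For any sequence $(X_n)$ of random variables of law $\mu$, almost surely $\dim_H\limsup_nB(X_n,r_n)\leq S(\mu,\lambda^2\rr)$.
\end{proposition}

\begin{proof}
We work on $\Omega=(\R^d)^{\mathbb N}$ and denote the limsup set by $E_\omega$. Let $t>0$ be such that $\dim_HE_\omega\leq t$ does not hold almost surely. We show that $S(\mu,\lambda^2\rr)\geq t$.

For each $C$, the pairs $(\omega,\sigma)\in\Omega\times\mathcal M(\R^d)$ such that $\sigma(E_\omega)=1$ and $\sigma(B(y,\rho))\leq C\rho^t$ for all $y,\rho$ form a Borel set. By Frostman's lemma, its projection on $\Omega$ has positive probability for some $C$. Select $\sigma_\omega$ measurably on this projection and let $\sigma_\omega=0$ elsewhere. Define
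$$O_k=\bigcup_{n:\ \varrho_{k+1}<r_n\leq\varrho_k}B(X_n,r_n),\qquad\nu=\E\,\sigma_\omega,\qquad\nu_k=\E\,(\sigma_\omega|_{O_k}).$$
Then $0<\nu(\R^d)\leq1$ and $\nu_k=g_k\nu$ with $0\leq g_k\leq1$.

We first check that $\sum_kg_k=+\infty$ $\nu$-almost everywhere. If the sum is bounded on a Borel set $H$, then $\E\int_H\sum_k\chi_{O_k}\,d\sigma_\omega<+\infty$. The integrand is infinite on $E_\omega$, so $\nu(H)=0$.

Next, let $i\geq i_k$ and $y\in Q\in\D_i$. If $O_k$ meets $Q$, then $X_n\in B(y,\lambda\varrho_k)$ for some $n\leq N_k$. Hence
\begin{equation}\label{nuk}
\nu_k(Q)\leq C2^{-it}\,\PP(O_k\cap Q\neq\emptyset)\leq C2^{-it}N_k\,\mu(B(y,\lambda\varrho_k)).
\end{equation}

Let $H_k$ be the union, over all $i\geq i_k$, of the cubes $Q\in\D_i$ with $\nu_k(Q)<i^{-3}\nu(Q)$. Then $\sum_k\nu_k(H_k)\leq\sum_k\sum_{i\geq i_k}i^{-3}<+\infty$, so $\sum_kg_k\chi_{H_k}$ is finite $\nu$-almost everywhere. Consequently, for $\nu$-almost every $y$, there are infinitely many $k$ with $y\notin H_k$ and $\nu_k\neq0$.

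Take such a $k$, large, and let $n=N_k$. As $\nu_k\neq0$, one has $\varrho_{k+1}<r_n\leq\varrho_k$. Given $0<\rho\leq\lambda^2r_n$, let $i$ be the least integer such that $i\geq i_k$ and $2^{-i}\leq\rho$. Then $\rho\leq C2^{-i}$. Lemma \ref{doubling}, \eqref{nuk} and \eqref{slack} give
$$\nu(B(y,\rho))\leq i^2\nu(D_i(y))\leq i^5\nu_k(D_i(y))\leq Ci^5\rho^t\,n\,\mu(B(y,\lambda^2r_n)).$$
For any $s<t$ one has $Ci^5\rho^t\leq\rho^s$ once $k$ is large. This is \eqref{star} for the sequence $\lambda^2\rr$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
Let $(X_n)$ be independent of law $\mu$, or let $X_n=T^n(x)$ with $x$ of law $\mu$ in one of the cases (1), (2), (3) of Theorem \ref{main}. Then almost surely $\dim_H\limsup_nB(X_n,\lambda^2r_n)\geq S(\mu,\rr)$. Stability is not assumed.
\end{proposition}

\begin{proof}
We may assume that $S(\mu,\rr)>0$. Let $0<s<t<S(\mu,\rr)$. Except in case (3), we may assume that
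\begin{equation}\label{process}
\PP(X_0\in A,\,X_m\in B)\leq\gamma\mu(A)\mu(B)+Cm^{-\beta}\mu(B),\qquad\beta>1,\qquad s\geq d/\beta,
\end{equation}
for all balls $A$ centred in $\supp(\mu)$, all Borel sets $B$ and all $m\geq1$. Indeed, in case (2) we take $s$ close to $S(\mu,\rr)$, and otherwise we take $\beta$ large.

\smallskip
\textbf{Step 1: the densities.} Let $\nu$ satisfy \eqref{star} with exponent $t$. This property passes to restrictions of $\nu$. It implies that $\nu$-almost every $y$ lies in $\supp(\mu)$ and satisfies $\sup_\rho\rho^{-t}\nu(B(y,\rho))<+\infty$. After restriction, we may thus assume that $\nu$ is carried by a cube of $\D_0$ and that $I_s(\nu)<+\infty$.

For $\nu$-almost every $y$, there are infinitely many $k$ such that
\begin{equation}\label{stark}
\nu(B(y,\rho))\leq N_k\,\mu(B(y,\varrho_k))\rho^t\ \text{ for all }\rho\leq\ell_k,\qquad\nu(D_{i_k}(y))\geq\ell_k^{2d}.
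\end{equation}
The first condition follows from \eqref{star} when $\varrho_{k+1}<r_n\leq\varrho_k$. The second holds for all large $k$ by the Borel--Cantelli lemma. Fix a large integer $K$. Let $Y_k$ be the set of $y\in\supp(\mu)$ for which $k$ is the least integer $\geq K$ satisfying \eqref{stark}. These sets are disjoint and carry $\nu$.

For each $D\in\D_{i_k}$ meeting $Y_k$, choose $y_D\in D\cap Y_k$ and set
$$\psi_{k,D}=\frac1{\ell_k}\int_{\varrho_k+\ell_k}^{\varrho_k+2\ell_k}\chi_{B(y_D,u)}\,du,\qquad m_{k,D}=\int\psi_{k,D}\,d\mu.$$
For every $y\in D$, the function $\psi_{k,D}$ equals $1$ on $B(y,\varrho_k)$ and vanishes outside $B(y,\varrho_k+3\ell_k)$. In particular $\sum_D\psi_{k,D}\leq C$, and $m_{k,D}>0$ by \eqref{stark}. Let $I_k$ be the set of integers in $(N_k/2,N_k]$ and define
$$f(\omega,y)=\sum_{k\geq K}\sum_D\chi_{Y_k\cap D}(y)\frac1{\#I_k}\sum_{n\in I_k}\frac{\psi_{k,D}(X_n(\omega))}{m_{k,D}}.$$
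Condition (a) of Proposition \ref{criterion} holds. By \eqref{slack}, condition (b) holds for the radii $\lambda^2\rr$ and any given $N$, if $K$ is large. It remains to bound the mean energy of $\sigma=f\nu$ independently of $K$. Write $\sigma_k=f\nu|_{Y_k}$.

\smallskip
\textbf{Step 2: one scale and one cube.} Fix $k$ and $Q\in\D_i$, and put
$$v=\nu(Y_k\cap Q),\qquad u=\min\{2^{-i},\ell_k\},\qquad M=(2^{-i}/u)^d.$$
Then
$$\sigma_k(Q)=\frac1{\#I_k}\sum_{n\in I_k}g(X_n),\quad\text{where}\quad g=\sum_Dc_D\psi_{k,D},\quad c_D=\frac{\nu(Y_k\cap Q\cap D)}{m_{k,D}}.$$
One has $\int g\,d\mu=v$, and at most $M$ of the coefficients $c_D$ are non-zero. If $y\in Y_k\cap Q\cap D$, then $Q\cap D\subset B(y,u)$, so \eqref{stark} gives $c_D\leq N_ku^t$. Hence $\|g\|_\infty\leq CN_ku^t$, and
\begin{equation}\label{short}
\E\,g(X_0)g(X_m)\leq CN_ku^tv\quad\text{for all }m\geq0.
\end{equation}

Assume \eqref{process}. Each $\psi_{k,D}$ is an average of indicator functions of balls centred in $\supp(\mu)$. So, for $m\geq1$,
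$$\E\,g(X_0)g(X_m)\leq\gamma v^2+Cm^{-\beta}v\sum_Dc_D\leq\gamma v^2+CMm^{-\beta}N_ku^tv.$$
We use \eqref{short} for $m\leq M^{1/\beta}$, and this bound for larger $m$. Since $\#I_k\geq N_k/2$ and $M^{1/\beta}\leq(2^{-i}/u)^s$, we obtain
\begin{equation}\label{error}
\E\,\sigma_k(Q)^2\leq\gamma v^2+e_k(Q)^2,\quad\text{with}\quad e_k(Q)^2=C2^{-is}u^{t-s}v.
\end{equation}
Summing over all cubes gives
$$\sum_i2^{is}\sum_{Q\in\D_i}e_k(Q)^2\leq C\sum_i\min\{2^{-i},\ell_k\}^{t-s}\leq Ci_k\ell_k^{t-s}.$$

In case (3), there is $b>0$ with $N_k\leq\ell_k^{-b}$ for all large $k$. Then \eqref{stark} gives $m_{k,D}\geq\nu(D)/N_k\geq\ell_k^{2d+b}$, while $\|\psi_{k,D}\|_{\rm Lip}\leq2/\ell_k$. Let $\varepsilon=(t-s)/2$. For $k$ large and $m\geq\ell_k^{-\varepsilon}$, super-polynomial mixing yields
$$\E\,\psi_{k,D}(X_0)\psi_{k,D'}(X_m)\leq2m_{k,D}m_{k,D'},$$
and so $\E\,g(X_0)g(X_m)\leq2v^2$. Using \eqref{short} for smaller $m$, we get the inequality in \eqref{error} with $\gamma=2$ and $e_k(Q)^2=C\ell_k^{-\varepsilon}u^tv$. The sum over all cubes is now at most $C\ell_k^{t-s-\varepsilon}$.

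In all cases, $\sum_i2^{is}\sum_{Q\in\D_i}e_k(Q)^2\leq C\ell_k^{(t-s)/2}$.

\smallskip
\textbf{Step 3: summing over the scales.} By Minkowski's inequality and the disjointness of the sets $Y_k$,
$$\big(\E\,\sigma(Q)^2\big)^{1/2}\leq\sqrt\gamma\,\nu(Q)+\sum_ke_k(Q).$$
A second application of Minkowski's inequality gives
$$\big(\E\,I_s(\sigma)\big)^{1/2}\leq\big(\gamma I_s(\nu)\big)^{1/2}+C\sum_{k\geq1}\ell_k^{(t-s)/4}<+\infty.$$
This bound does not depend on $K$. We apply Proposition \ref{criterion} and let $s\to S(\mu,\rr)$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition \ref{stable}]
Let $(X_n)$ be independent of law $\mu$. Propositions \ref{upper} and \ref{lower} show that, for $0<c_1<c_2<c_3$, almost surely
$$S(\mu,c_1\rr)\leq\dim_H\limsup_nB(X_n,c_2r_n)\leq S(\mu,c_3\rr).$$
This gives the monotonicity and the bound $s_{\rr}$.

Assume that $\limsup_nr_{2n}/r_n<1$, and let $c,c'>0$. Choose $p$ such that $2cr_{2^pm}\leq c'r_m/2$ for all large $m$. Then
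$$\limsup_nB(X_n,2cr_n)\subset\bigcup_{0\leq i<2^p}\limsup_mB(X_{2^pm+i},c'r_m/2).$$
Hence $S(\mu,c\rr)\leq S(\mu,c'\rr)$, and the map is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{upper} to $\rr$ and Proposition \ref{lower} to $\lambda^{-2}\rr$. In case (2), stability ensures that $S(\mu,\lambda^{-2}\rr)>d/\beta$ for $\lambda$ close to $1$. Almost surely the dimension lies between $S(\mu,\lambda^{-2}\rr)$ and $S(\mu,\lambda^2\rr)$. Let $\lambda\to1$ along a sequence.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

The orbits in our examples come close to a certain set only during rare but long periods. The rest of the time they visit nearby points instead, arranged so that boxes can hardly detect the difference.

\subsection{A family of Bernoulli systems}
Let $e$ be the last vector of the canonical basis. Suppose that the following data are given for each \emph{level} $j\geq1$.
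\begin{itemize}
\item Sets $W_j=\{w_{j,u}\}$ and $Z_j=\{z_{j,u}\}$, $1\leq u\leq M_j$, of \emph{white} and \emph{black} points, with $|\#(W_j\cap A)-\#(Z_j\cap A)|\leq\Delta_j$ for every box $A$.
\item Numbers $\varepsilon_j>0$ such that the segments $z+[0,\varepsilon_j]e$, for $z\in W_j\cup Z_j$ and $j\geq1$, are pairwise disjoint and contained in $[-2,2]^d$.
\item Numbers $p_j,q_j>0$ and integers $L_j\geq1$, with $\sum_j(p_j+q_j)\leq1/2$ and $q_jL_j\leq1$.
\end{itemize}
Consider an alphabet made of letters $(j,u)$ of probability $p_j/M_j$, letters $j^*$ of probability $q_j$, and two more letters sharing the remaining mass equally. Each letter has probability at most $1/2$. Let $\omega=(\omega_0,\omega_1,\dots)$ be a sequence of independent letters and let $\tau$ be the shift. Identify the alphabet with the positive integers and put
$$\Psi(\omega)=\sum_{i\geq0}3^{-(\omega_0+\dots+\omega_i)^2}.$$
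This function is strictly decreasing for the lexicographic order. Its values lie in the compact set $\{\sum_{k\geq1}a_k3^{-k^2}:a_k\in\{0,1\}\}$, which has dimension $0$.

If $\omega_0=(j,u)$, define
$$X(\omega)=\varepsilon_j\Psi(\tau\omega)e+\begin{cases}z_{j,u}&\text{if $j^*$ occurs among }\omega_1,\dots,\omega_{L_j},\\ w_{j,u}&\text{otherwise.}\end{cases}$$
For the other values of $\omega_0$, let $X(\omega)=(10,\dots,10)+\Psi(\omega)e$. The map $X$ is Borel and injective, so its image and its inverse are Borel. Let $T=X\circ\tau\circ X^{-1}$ on this image and $T=\mathrm{id}$ elsewhere, and let $\mu$ be the law of $X$. Then $(T,\mu)$ is ergodic, and the orbit of $x=X(\omega)$ is $T^n(x)=X(\tau^n\omega)$.

We record two facts. First, each black segment of level $j$ has measure
\begin{equation}\label{black}
\frac{p_j}{M_j}\big(1-(1-q_j)^{L_j}\big)\geq\frac{p_jq_jL_j}{2M_j}.
\end{equation}
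Second, let $F$ be any closed set containing all limits of points on segments whose levels tend to infinity. Then $\supp(\mu)\setminus F$ has dimension $0$. Since $E(x,\rr)\subset\supp(\mu)$ almost surely, only $E(x,\rr)\cap F$ matters for the dimension.

\begin{lemma}\label{mixex}
The system satisfies \eqref{twosided} with $\phi(n)=2^{3-n}+2\sum_{j:L_j\geq n}p_j\Delta_j/M_j$.
\end{lemma}
\begin{proof}
Fix a box $A$ and $n\geq1$. Define $X'$ like $X$, but always using the white point when $L_j\geq n$. A translate of a box is a box. So, conditionally on $\tau\omega$, the probabilities of $\{X\in A\}$ and $\{X'\in A\}$ differ by at most $\sum_{L_j\geq n}p_j\Delta_j/M_j$.

Now fix $\omega_0$. The base point used by $X'$ takes at most two values and is determined by the word $\omega_1\cdots\omega_{n-1}$. For each value, the condition $X'\in A$ says that $\tau\omega$ lies in an interval for the lexicographic order. Hence $\{X'\in A\}$ is determined by $\omega_1\cdots\omega_{n-1}$, except for at most four words, each of probability at most $2^{1-n}$. Thus $\PP(X'\in A\mid\tau^n\omega)$ is within $2^{3-n}$ of its mean.

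Altogether $|\PP(X\in A\mid\tau^n\omega)-\mu(A)|\leq\phi(n)$. Integrating over $\{X(\tau^n\omega)\in B\}$ gives \eqref{twosided}.
\end{proof}

For items (2) and (3), we will choose integers $1=N_0<N_1<\cdots$ and take
\begin{equation}\label{blocks}
L_j=N_j,\qquad p_j=2^{-j-2}/N_{j-1},\qquad q_j=2^{-j-2}/N_j.
\end{equation}
By the Borel--Cantelli lemma, almost surely for all large $j$, the letter $j^*$ does not occur up to time $2N_j$, and no letter $(j,u)$ occurs up to time $N_{j-1}$. So, for almost every $x$ and all large $j$,
\begin{equation}\label{avoid}
\begin{gathered}
\text{if $N_{j-1}<n\leq N_j$, then $T^n(x)$ lies neither on a black segment}\\
\text{of level $j$ nor on a segment of level greater than $j$.}
\end{gathered}
\end{equation}

\subsection{Proof of items (1) and (2)}
Fix $0<\theta\leq1$. We choose scales $R_j$ inductively, so small that $2^j$ and all the quantities fixed before step $j$ are $R_j^{o(1)}$. Put $m_j=\lceil R_j^{-\theta}/\log(1/R_j)\rceil$.

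Start with $\mathcal C_0=\{[0,1]^d\}$. Given a family $\mathcal C_{j-1}$ of equal cubes, divide each of them into $(2m_j)^d$ equal cubes, of side $g_j=R_j^{\theta+o(1)}$. We take $R_j$ small enough that $g_j\geq10R_j$. Colour the lower corners of the small cubes black and white as on a chessboard. This defines $Z_j$ and $W_j$. Put
$$\varepsilon_j=R_j/4,\qquad\mathcal C_j=\{z+[R_j/2,R_j]^d:z\in Z_j\},\qquad F=\bigcap_j\bigcup_{Q\in\mathcal C_j}Q.$$
The segments are pairwise disjoint, and $M_j=\#\mathcal C_j=R_j^{-\theta d+o(1)}$. A black segment of level $j$ is at distance at least $R_j/4$ from $F$, and a white one at distance at least $g_j/2$.

In one chessboard, the difference between the numbers of black and white points in a box is a product of $d$ alternating sums. It is therefore $0$ or $\pm1$, and we may take $\Delta_j/M_j\leq m_j^{-d}$. In both items we will have $L_j\leq Cm_j^{d/\beta}$, with $(L_j)$ lacunary. Lemma \ref{mixex} then gives $\phi(n)=O(n^{-\beta})$.

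\begin{lemma}\label{Sex}
Let $0<t<\theta d$. Assume that for all large $j$ there is $n_j$ with $R_j\leq r_{n_j}\leq2R_j$ and $n_jp_jq_jL_j\geq R_j^{-t}$. Then $S(\mu,\rr)\geq t$.
\end{lemma}
\begin{proof}
Let $\nu$ be the measure on $F$ giving mass $1/M_j$ to each cube of $\mathcal C_j$, and let $y\in F$. If $2R_{l+1}<\rho\leq2R_l$, then $B(y,\rho)$ meets one cube of $\mathcal C_l$ and at most $C\max\{1,\rho/g_{l+1}\}^d$ cubes of $\mathcal C_{l+1}$. Hence
$$\nu(B(y,\rho))\leq C\max\Big\{\frac1{M_{l+1}},\frac{(\rho/R_l)^d}{M_l}\Big\}\leq C\rho^t\max\Big\{\frac1{M_{l+1}R_{l+1}^t},\frac1{M_lR_l^t}\Big\}.$$
The sequence $M_lR_l^t$ is eventually increasing because $t<\theta d$. So, for $j$ large, $\nu(B(y,\rho))\leq C\rho^t/(M_jR_j^t)$ for all $\rho\leq2R_j$.

On the other hand, $B(y,R_j)$ contains a black segment of level $j$. By \eqref{black}, $n_j\mu(B(y,r_{n_j}))\geq1/(2M_jR_j^t)$. Thus \eqref{star} holds at $n_j$, for every $s<t$ and all large $j$.
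\end{proof}

\emph{Item (1).} Let $h=1/\delta<d/\beta$. Choose successively
$$\beta h/d<\theta<1,\qquad0<a<\min\{\varepsilon/2,\theta h\},\qquad0<\eta<\min\{\varepsilon/2,a/\theta-a\},$$
and put $p_j=R_j^a$, $q_j=R_j^{h+\eta}$ and $L_j=\lceil R_j^{-h}\rceil$. Lemma \ref{Sex} with $n_j=\lfloor R_j^{-h}\rfloor$ gives $S(\mu,\delta)\geq h-a-\eta>h-\varepsilon$.

We now examine the balls $B(T^n(x),n^{-\delta})$ which meet $F$. If the centre is on a black segment of level $j$, then $n\leq(4/R_j)^h$, and $j^*$ occurs by time $(4/R_j)^h+L_j$. This has probability $O(R_j^\eta)$, so almost surely there are only finitely many such balls. If the centre is on a white segment of level $j$, then $n\leq(2/g_j)^h$. For $h-a/\theta<t<h$, the expected sum of the $t$-th powers of the radii of these balls is at most
$$\sum_jp_j\sum_{n\leq(2/g_j)^h}n^{-t/h}\leq C\sum_jR_j^{a-\theta(h-t)+o(1)}<+\infty.$$
Therefore $\dim_HE(x,\delta)\leq h-a/\theta<h-a-\eta\leq S(\mu,\delta)$ for almost every $x$.

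\smallskip
\emph{Item (2).} Take $\theta=1$, $N_j=\lceil m_j^{d/\beta}\rceil$, the parameters \eqref{blocks}, and $r_n=2R_j$ for $N_{j-1}<n\leq N_j$ (with $r_1=r_2$). Then $s_{\rr}=d/\beta$ and $N_jp_jq_jL_j=R_j^{-d/\beta+o(1)}$. Lemma \ref{Sex} and Proposition \ref{stable} give $S(\mu,\lambda\rr)=d/\beta$ for every $\lambda\geq1/2$. In particular $\rr$ is $\mu$-stable.

The white segments of level $j$ and all the segments of lower level are at distance more than $2R_j$ from $F$. By \eqref{avoid}, almost surely only finitely many balls meet $F$. Hence $\dim_HE(x,\rr)=0$.

\subsection{Proof of item (3)}
Here $d=3$ and $F$ is the plane $\{x_1+x_2=0\}$. We use the parameters \eqref{blocks}, with $R_j=4^{-j}$, $\varepsilon_j=R_j/4$, $V_j=R_j\mathbb Z\cap[0,1]$, and $r_n=R_j$ for $N_{j-1}<n\leq N_j$ (with $r_1=r_2$).

Start with $\mathcal J_0=\{[0,1]\}$. Given a finite family $\mathcal J_{j-1}$ of disjoint intervals, choose $N_j$ large, as specified below. Then choose a finite set $U_j$ with $\#U_j\geq2^{N_j}$, having equally many points in each interval of $\mathcal J_{j-1}$. Take these points interior, and take $0<\eta_j<R_j/10$ so small that the intervals $[u-3\eta_j,u+3\eta_j]$, $u\in U_j$, are disjoint and contained in those of $\mathcal J_{j-1}$. Put $\mathcal J_j=\{[u-\eta_j,u+\eta_j]:u\in U_j\}$ and
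$$Z_j=\{(u+R_j-\eta_j,\,-u+R_j-\eta_j,\,v):u\in U_j,\ v\in V_j\},\qquad W_j=Z_j+(2\eta_j,2\eta_j,0).$$
For a fixed $v$, a box separates a black point from its white translate for at most four values of $u$. So we may take $\Delta_j/M_j\leq4\cdot2^{-N_j}$, and $\phi(n)=O(2^{-n})$.

The white segments of level $j$ are at distance $R_j+\eta_j$ from $F$, and the segments of lower level are further away. By \eqref{avoid}, almost surely only finitely many balls $B(T^n(x),r_n)$ meet $F$. Hence $\dim_HE(x,\rr)=0$.

Now let $(X_n)$ be independent of law $\mu$, and let $J\in\mathcal J_{j-1}$ and $v\in V_j$. By \eqref{black}, $X_n$ lies on a black segment with parameters $u\in J$ and $v$ with probability at least $p_j2^{-j-3}/(\#\mathcal J_{j-1}\#V_j)$. This bound does not depend on $N_j$. We choose $N_j$ so large that, with probability at least $1-2^{-j}$, every pair $(J,v)$ is obtained for some $N_{j-1}<n\leq N_j$. The corresponding ball $B(X_n,R_j)$ contains
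$$\{(u',-u',v'):\ |u'-u|\leq\eta_j,\ |v'-v|\leq R_j/2\}.$$
So, almost surely, for every $v'\in[0,1]$ we can choose nested intervals $J_j\in\mathcal J_j$, for all large $j$, whose common point $u'$ satisfies $(u',-u',v')\in\limsup_nB(X_n,r_n)$. This set projects onto a set containing $[0,1]$, so its dimension is at least $1$.\qed

\section{Some perspectives}

We leave three questions open. First, we have not evaluated $S(\mu,\delta)$ in closed form for self-affine measures on carpets. By Theorem \ref{main}, whether the dimension is given by the multifractal spectrum, as expected in \cite{D1}, is now a question about the measure alone. Second, for a speed $n^{-\beta}$ with $\beta<1$, Theorem \ref{linear} gives $\dim_HE(x,\delta)\geq\min\{\overline{\dim}_H\mu,\beta/\delta\}$, and we do not know whether this is sharp. Third, our estimates lose a small power of the scale, so they do not determine the Hausdorff measure of $E(x,\rr)$ at the critical exponent.

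\end{document}
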